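\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rerm}{Re}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Suz}{Suz}
\DeclareMathOperator{\HJ}{HJ}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
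\newcommand{\cV}{\mathcal{V}}
\newcommand{\TD}{{}^3D_4(2)}

\begin{document}

\title[Octonions, Conway's group, and tight 5-designs]{Octonions, Conway's group, and the two strictly projective tight 5-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projective t-designs, octonions, Leech lattice, Conway group, generalized hexagon}
\subjclass{05B30, 17A75, 17C40, 20D08}

\begin{abstract}
Nasmith found by computer six vectors in $\OO^3$ whose reflections produce both strictly projective tight 5-designs: the $98280$ lines of the Leech lattice through the group $2\cdot G_2(4)$, and $819$ points of the octonion plane through $\TD$.
We show by hand that four vectors suffice, that five can produce $6\cdot\Suz$, and that six can produce the full Conway group $2\cdot\Co_1$, while the group on the plane remains $\TD$.
These three numbers are best possible, and no other group transitive on the $98280$ lines occurs.
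We also realize the equation $98280=120\cdot819$ behind a conjecture of Hoggar.
The short vectors of the Leech lattice are exactly the multiples of $819$ vectors representing the second design by $240$ scalars, which form a coset of the units of an octonion integer ring.
\end{abstract}

\maketitle

\section{Introduction}

A $t$-design in a sphere or projective space is a finite set that can replace the whole space when one averages polynomials of degree at most $t$~\cite{DGS,Hog82}.
It is \emph{tight} when it attains the general lower bound on the size of such a set.
Apart from examples on projective lines, which are spheres, there are only two tight projective $5$-designs~\cite{Hog89}, \cite[Section 2]{Nas1}.
These \emph{strictly projective} designs are the $98280$ lines through the short vectors of the Leech lattice, in $\mathbb{RP}^{23}$, and a set of $819$ points in $\OP$ carrying the generalized hexagon of order $(2,8)$.

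Hoggar conjectured a link between them, on the evidence that $98280=120\cdot 819$ and that an octonion integer ring has $120$ pairs of opposite units (see~\cite{Hog82} and the account in~\cite{Nas1}).
Nasmith supplied a link with his \emph{common construction}, in which one list of octonion matrices generates a group $G$ acting on $\OO^3$ and a group $H$ acting on $\OP$.
His main theorem~\cite[Theorem 4.4]{Nas1}, proved with GAP, gives six matrices for which $G=2\cdot G_2(4)$, $H=\TD$, and the two designs appear as orbits.
Other lists of his give $G=6\cdot\Suz$ and $G=\Co_0=2\cdot\Co_1$, but for these no finite $H$ was found~\cite[Example 5.2]{Nas1}.
The sequel~\cite{Nas2} recasts the construction over the octonion integers and generates $\Co_0$ and the Suzuki chain by octonion reflections.
We know of no earlier example that yields both designs with fewer than six matrices or with a group larger than $2\cdot G_2(4)$.

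This paper gives lists of four, five and six matrices that yield both designs, with $G=2\cdot G_2(4)$, $6\cdot\Suz$ and $\Co_0$ respectively.
It shows that these lists are as short as possible and that no other transitive $G$ can occur (Theorem~\ref{main}).
It then accounts for the factor $120$, which plays no part in the common construction, by a $120$-to-one map from one design onto the other whose fibres consist of the scalar multiples of a single vector (Theorem~\ref{hoggar}).
The proofs use published facts about finite groups, listed in Section~\ref{known}, and no further machine computation.

\section{Tight t-Designs}

This section fixes terminology and states the results about the two designs that we quote.

\subsection{Definitions}
The plane $\OP$ is the set of primitive idempotents in the Jordan algebra $\Herm(3,\OO)$, with inner product $\langle X,Y\rangle=\Tr(X\circ Y)$.
The automorphism group $F_4$ is transitive on pairs of points with a given inner product, and any two distinct points are orthogonal to a unique third point.
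The \emph{reflection} $\sigma_X\in F_4$ is the quadratic representation of $I-2X$.
The points that it fixes are $X$ and the points orthogonal to $X$.
A finite subset of $\OP$ is a \emph{$t$-design} if every polynomial of degree at most $t$ on $\Herm(3,\OO)$ has the same mean on it as on $\OP$.
In particular, a $2$-design spans $\Herm(3,\OO)$.

\subsection{Known Results}\label{known}
The bound in the next theorem is Hoggar's~\cite{Hog82}, the design and its group are Cohen's~\cite{Coh} (see also~\cite[p.~89]{Atlas}), and uniqueness, asserted in~\cite{Hog89}, is proved by H\"ohn~\cite{Hoehn}.

\begin{theorem}\label{cohen}
A set of $819$ points of $\OP$ whose mutual inner products lie in $\{0,\frac14,\frac12\}$ is a tight $5$-design, and all tight $5$-designs in $\OP$ are equivalent under $F_4$.
Such a design is preserved by the reflections in its points.
They generate $\TD$, which is transitive on the design with point stabilizer $2^{1+8}{:}\PSL_2(8)$.
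\end{theorem}

We need the following facts from~\cite{Atlas}, \cite{Wil82} and \cite[Chapter 5]{WilBook}. For the transitivity in (F3), see also~\cite{Giu}.
\begin{enumerate}[(F1)]
\item The maximal subgroups of $\Co_1$ of order divisible by $13$ are $3\cdot\Suz{:}2$ and $(A_4\times G_2(4)){:}2$.
Their preimages in $\Co_0$ normalize algebras of operators on $\RR^{24}$ isomorphic to $\mathbb C$ and $\mathbb H$ respectively.
Each of these algebras contains an element $\omega\in\Co_0$ with $\omega^2+\omega+1=0$.
The centralizer in $\Co_0$ of any element satisfying this equation is $6\cdot\Suz$.
\item The maximal subgroups of $\Suz$ of order divisible by $7$ are $G_2(4)$, $3\cdot\PSU_4(3).2$, $\HJ{:}2$, $(A_4\times\PSL_3(4)){:}2$ and $A_7$.
Those of $G_2(4)$ are $\HJ$, $3\cdot\PSL_3(4){:}2$, $\PSU_3(3){:}2$ and $\PSL_2(13)$.
None of $\HJ$, $A_7$, $\PSU_3(3)$ has an irreducible projective representation of degree $12$.
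\item The preimage of $G_2(4)$ in $6\cdot\Suz$ is $3\times2\cdot G_2(4)$.
The quasisimple groups $2\cdot G_2(4)$, $6\cdot\Suz$ and $\Co_0$ are transitive on the $196560$ short vectors of the Leech lattice.
They span the real algebras $\Mat_6(\mathbb H)$, $\Mat_{12}(\mathbb C)$ and $\Mat_{24}(\RR)$, of dimensions $9\cdot2^4$, $9\cdot2^5$ and $9\cdot 2^6$.
\item The nonsolvable maximal subgroups of $\TD$ are the point stabilizers, $\PSU_3(3){:}2$, $S_3\times\PSL_2(8)$ and $(7\times\PSL_2(7)){:}2$.
In each of $\PSU_3(3)$, $\PSL_2(8)$ and $\PSL_2(7)$, the centralizer of an involution contains at most seven involutions.
\end{enumerate}

\section{Octonions and Isometries}

This section puts both designs into coordinates built from the same eight octonions.

\subsection{Definitions}
We use the orthonormal basis $\{i_a\mid a\in\PL(7)=\{\infty\}\cup\mathbb F_7\}$, with $i_\infty=1$ and $i_ti_{t+1}=i_{t+3}$ for $t\in\mathbb F_7$.
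Put $Q=\{\pm i_a\}$, $N(x)=x\bar x$ and $(x,y)=\Rerm(x\bar y)$.
Any two octonions lie in an associative subalgebra, and we have $(xy,z)=(x,z\bar y)$ and the Moufang law $(ex)(ye)=e(xy)e$; see~\cite{CS}.

Operators are composed from left to right.
The right multiplications $R_p\colon x\mapsto xp$ satisfy
\begin{equation}\label{cliff}
R_pR_{\bar q}+R_qR_{\bar p}=2(p,q).
\end{equation}
For imaginary $u_1,\dots,u_n$, the algebra generated by the $R_{u_m}$ is therefore a quotient of a Clifford algebra, and has dimension at most $2^n$.
If the $u_m$ are independent and $n=4,5,6$, it is the simple algebra $\Mat_2(\mathbb H)$, $\Mat_4(\mathbb C)$, $\Mat_8(\RR)$ respectively.

A row vector $x\in\OO^3$ is \emph{commutative} or \emph{associative} if its coordinates lie in a subalgebra with that property.
A nonzero associative vector defines the point $[x]=[x_1,x_2,x_3]=x^\dagger x/N(x)$, where $N(x)=xx^\dagger$, and every point arises in this way.
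When $q\neq0$ and the coordinates of $x$ and $y$ lie in one associative subalgebra, we have $[qx]=[x]$ and $\langle[x],[y]\rangle=N(xy^\dagger)/(N(x)N(y))$.

\subsection{Isometries}
Let $r$ be commutative, $X=[r]$ and $W=I-2X$.
By~\cite[Lemma 3.1]{Nas1} and its proof, $\sigma_X(Y)=WYW$, and
\[
\rho_X\colon x\mapsto xW=x-2(xr^\dagger)r/N(r)
\]
is an isometry of $\OO^3\cong\RR^{24}$.
It is an involution of trace $8$.

\begin{lemma}\label{relations}
Let $X,Y,Z$ be points, with $X\ne Y$ and $Z$ orthogonal to both.
\begin{enumerate}[(a)]
\item If $\langle X,Y\rangle=0$, then $\sigma_X\sigma_Y=\sigma_Z$.
\item If $\langle X,Y\rangle=\frac12$, then $(\sigma_X\sigma_Y)^2=\sigma_Z$.
\item If $\langle X,Y\rangle=\frac14$, then $\sigma_X\sigma_Y$ has order $3$, so $\sigma_X$ and $\sigma_Y$ are conjugate in the group they generate.
\end{enumerate}
For points defined by commutative vectors, with all matrix entries in one space $\RR+\RR u+\RR v$, the operators $\rho$ satisfy the same relations as the quaternion matrices $W$.
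In particular they satisfy (a)--(c) up to sign.
\end{lemma}

\begin{proof}
Using $F_4$ we may take $X$ and $Y$, hence $Z$, to be real.
Then (a)--(c) follow from the corresponding relations, up to sign, among reflections of $\RR^3$.
For the last claim, take $u,v$ imaginary and orthonormal.
By~\eqref{cliff}, $u\mapsto R_u$ and $v\mapsto R_v$ define an embedding of the quaternion algebra generated by $u$ and $v$, and this embedding carries each $W$ to the corresponding $\rho$.
\end{proof}

\subsection{Eight Octonions}
Define
\[
s=\tfrac12(-1+i_0+i_1+\dots+i_6),\qquad s_a=si_a\quad(a\in\PL(7)).
\]
For $w\subset\PL(7)$, let $s^w$ be $s$ with the signs of the coordinates in $w$ changed, so that $(s^w,s)=2-|w|/2$.
Identify $\PL(7)$ with $Q/\{\pm1\}\cong\mathbb F_2^3$.
The subsets of even size and sum zero, which we call \emph{codewords}, are the empty set, the whole set, the seven subspaces $\Pi_t=\{\infty,t+1,t+2,t+4\}$, and their complements.

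Direct multiplication gives
\[
si_0=\tfrac12(-1-i_0+i_1+i_2-i_3+i_4-i_5-i_6).
\]
Shifting subscripts, we see that $s_t$ is obtained from $s$ by changing the signs outside $\Pi_t$.
These seven sign changes are automorphisms of $\OO$, and with the identity they form a group that permutes the $s_a$ regularly and preserves $Q$.
Since $\bar ss_a=2i_a$, we obtain
\begin{equation}\label{frame}
\begin{gathered}
N(s_a)=2,\qquad s_a+\bar s_a=-1,\qquad \textstyle\sum_a s_a=-4,\\
\bar s_as_b\in2Q,\qquad (s_a,s_b)=0\quad(a\ne b).
\end{gathered}
\end{equation}
In particular $s_aQ=\{\pm s_b\mid b\in\PL(7)\}$, and the imaginary parts of the $s_a$ form a regular simplex.

For $j\in Q$, let $\cF_j$ consist of the sixteen $s^w$ with $|w|$ even and $\prod_{a\in w}i_a=\pm j$.
Thus $\cF_1=\{\pm s_a\}$.
For $j,k\in Q$ we have
\begin{equation}\label{syn}
\cF_jk=\cF_j,\qquad k\cF_jk=k\cF_j=\cF_{kj}.
\end{equation}
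This is clear for $k=\pm1$, so let $k=i_t$.
Then $s^wk$ is $s_t$ with signs changed on a translate of $w$.
Translation preserves the sum of a set of even size, which gives the first equation.
The map $x\mapsto kxk$ changes the signs of coordinates $\infty$ and $t$ only, so $k\cF_jk=\cF_{kj}$.
The remaining equation follows from these two.

\subsection{The Design in the Plane}
Let $\cD$ consist of the points
\[
[1,0,0],\qquad[0,1,j],\qquad[\bar f,1,j]\qquad(j\in Q,\ f\in\cF_j)
\]
and their images under coordinate permutations.
Since $[\bar f,j,1]=[\overline{fj},1,\bar j]$, equation~\eqref{syn} gives $|\cD|=3(1+16+256)=819$.
Coordinates of this shape are classical~\cite{Coh,Atlas}.
The choice between $s$ and $\bar s$ matters here, as observed in~\cite[Remark 5.6]{Nas1}, so we verify the design property.

\begin{lemma}\label{design}
The set $\cD$ is a tight $5$-design.
\end{lemma}

\begin{proof}
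For $k\in Q$, the product of the reflections in $[1,k,0]$ and $[1,1,0]$ is conjugation by $\operatorname{diag}(k,\bar k,1)$.
This map and its two cyclic shifts send $[\bar f,1,j]$ to the point of the same shape with $(f,j)$ replaced by
\[
(kfk,\,kj),\qquad(fk,\,kjk),\qquad(kf,\,jk).
\]
By~\eqref{syn} these maps preserve $\cD$.
Together with coordinate permutations they are transitive on each of the three shapes.
For the third shape, the first map makes $j=1$, and the second then moves $f$ through $\cF_1$, changing $j$ by a sign that the first map with $k=-1$ restores.
By Theorem~\ref{cohen}, it suffices to show that $\langle X,Y\rangle\in\{0,\frac14,\frac12,1\}$ for $Y\in\cD$ and one $X$ of each shape.

For $X=[1,0,0]$ we have $\langle X,Y\rangle=Y_{11}$.
For $X=[0,1,1]$ we have $\langle X,Y\rangle=\frac12(Y_{22}+Y_{33})+\Rerm Y_{23}$, which is one of $0$, $\frac14$, $\frac12$, $\frac12(1+\Rerm j)$, $\frac14(1+\Rerm j)$, $\frac38\pm\frac18$.
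It remains to take $X=[\bar s,1,1]$ and $Y$ of the third shape, with $f=s^w$.
As $X$ is symmetric in the last two coordinates, there are two cases.

If $Y=[\bar f,1,j]$, then
\[
16\langle X,Y\rangle=6+2\Rerm j+2(f,s+s\bar j).
\]
For $j=1$ this is $8+4(f,s)\in\{0,8,16\}$, and for $j=-1$ it is $4$.
For $j=\pm i_t$, the octonion $s+s\bar j$ is twice the part of $s$ supported on a set $\Pi$, which is $\Pi_t$ or its complement.
Hence $(f,s+s\bar j)=2-|w\cap\Pi|$.
The set $w$ has even size and its sum $t$ is not in $\Pi_t$, so $|w\cap\Pi|$ is odd.
The total is therefore $4$ or $8$.

If $Y=[1,\bar f,j]$ with $j=\pm i_a$, then $\bar f=s^{v\triangle\{a\}}$ for a codeword $v$, and
\[
16\langle X,Y\rangle=5+2(\bar f,s)+2(j,s+\bar f).
\]
This equals $8-|v|$ if $a\notin v$, and $10-|v|\pm2$ if $a\in v$.
In both cases it lies in $\{0,4,8\}$.
\end{proof}

\subsection{The Leech Lattice}
Let $L$ be the $E_8$ lattice spanned by $\bar s$ and all $i_a\pm i_b$, that is,
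\[
L=\{x\in\ZZ^8\cup(\ZZ+\tfrac12)^8\mid(x,\bar s)\in\ZZ\}.
\]
It contains every $\bar s_a$.
Put $e_t=\frac12(s-s_t)$, an imaginary unit with $\bar se_t=1-i_t$.
Then
\begin{equation}\label{stable}
Ls\subset L,\qquad Le_t\subset L.
\end{equation}
Indeed, $\bar ss$ and $\bar se_t$ lie in $L$.
Each $i_as$ has half-integer coordinates, and $(i_as,\bar s)=(i_a,-\bar s-2)\in\ZZ+\frac12$.
Each $i_ae_t$ has coordinates $\pm\frac12$ on $\Pi_t$ or on its complement and zero elsewhere, and $(i_ae_t,\bar s)=(i_a,i_t-1)\in\ZZ$.
So $(i_a\pm i_b)s$ and $(i_a\pm i_b)e_t$ lie in $L$.
Relations of this kind appear in~\cite{Wil09,Dix}.

The sublattices $M=Ls$ and $M'=L\bar s$ have index $16$ in $L$ and contain $2L$.
Since $s+\bar s=-1$, we have $M+M'=L$ and hence $M\cap M'=2L$.
By the theorem of Lepowsky and Meurman~\cite{LM} on such complementary copies of $\sqrt2E_8$,
\[
\Lambda=\{x\in L^3\mid x_1\equiv x_2\equiv x_3\ (\mathrm{mod}\ M),\ \ x_1+x_2+x_3\in M'\}
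\]
is a Leech lattice for the norm $\frac12N$.
Its short vectors have $N(x)=8$, and we write $\Co_0$ for its isometry group.
This is Wilson's construction~\cite{Wil09} with his $E_8$ lattice replaced by its conjugate.

\begin{lemma}\label{leech}
Let $a\in\PL(7)$.
\begin{enumerate}[(a)]
\item If $\mu\in\frac12M'$, then $\mu s_a\in L$ and $\mu s_a\equiv2\mu\pmod M$.
\item The lattice $\Lambda$ contains $y(\bar s_a,1,1)$ for all $y\in L$. It is preserved by signed coordinate permutations and by $\rho_{[\bar s_a,1,1]}$.
\item Applied to each coordinate, $\omega=R_{e_0}R_{e_6}$ lies in $\Co_0$. It satisfies $\omega^2+\omega+1=0$ and commutes with $R_{s_1},\dots,R_{s_5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s_t=s-2e_t$, equation~\eqref{stable} gives $Ls_a\subset M$ and $L\bar s_a\subset M'$, with equality by comparing indices.
Also $y\bar s_a=-y-ys_a\equiv y\pmod M$ for $y\in L$.
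Writing $\mu=\frac12y\bar s_a$, so that $\mu s_a=y$, proves (a).

The same congruence gives the first claim of (b), and signed permutations clearly preserve $\Lambda$.
For $r=(\bar s_a,1,1)$ and $x\in\Lambda$,
\[
xr^\dagger=x_1s_a+(x_2+x_3)=(x_1+x_2+x_3)-x_1\bar s_a-2x_1\in M\cap M'=2L.
\]
Hence $x-\frac12(xr^\dagger)r\in\Lambda$.

By (a), $M'e_t=\frac12M'(s-s_t)\subset M$.
So $R_{e_t}$, an isometry of square $-1$, preserves $L$ and interchanges $M$ and $M'$.
Thus $\omega\in\Co_0$.
Finally, $(e_0,e_6)=\frac12$, and both $e_0$ and $e_6$ are orthogonal to $1,s_1,\dots,s_5$.
The rest of (c) now follows from~\eqref{cliff}.
\end{proof}

\section{The Common Construction}

This section recalls Nasmith's construction and determines the transitive groups that it can produce, with the least number of vectors for each.

\begin{definition}[{\cite[Definition 4.1]{Nas1}}]
Given commutative vectors $r_1,\dots,r_n\in\OO^3$, let $G$ be generated by the $\rho_{[r_m]}$ and let $H$ be generated by the $\sigma_{[r_m]}$.
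The vectors \emph{yield both designs} if the lines spanned by the $G$-images of the $r_m$ are the $98280$ lines of a Leech lattice, and the $H$-images of the $[r_m]$ form a tight $5$-design in $\OP$.
\end{definition}

\begin{lemma}\label{three}
Let $K\le\Co_0$ be generated by involutions of trace $8$, and suppose that $5\cdot7\cdot13$ divides $|K|$.
Then $K$ is $2\cdot G_2(4)$, $6\cdot\Suz$ or $\Co_0$.
\end{lemma}

\begin{proof}
If $K\neq\Co_0$, then $K$ normalizes one of the two division algebras in (F1).
An involution that normalizes this algebra without centralizing it anticommutes with an invertible operator, and so has trace $0$.
Hence $K$ centralizes the algebra, and $K\le6\cdot\Suz$.
By (F2) and the divisibility hypothesis, the image of $K$ in $\Suz$ is $\Suz$ or $G_2(4)$.
Since $K$ is generated by involutions, (F3) completes the proof.
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
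Put $\lambda_t=\overline{si_t}$, and let $r_1,\dots,r_6$ be the rows of
\[
\begin{bmatrix}
\lambda_1^2&\lambda_1&\lambda_1\\
\lambda_2^2&\lambda_2&\lambda_2\\
\lambda_3^2&\lambda_3&-\lambda_3\\
\lambda_4&\lambda_4^2&\lambda_4\\
\lambda_5^2&\lambda_5&\lambda_5\\
\lambda_6^2&\lambda_6&\lambda_6
\end{bmatrix}.
\]
For $n=4,5,6$, the vectors $r_1,\dots,r_n$ yield both designs, each as a single orbit, with the following groups:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
n&G&H\\ \hline\hline
4&2\cdot G_2(4)&\TD\\
5&6\cdot\Suz&\TD\\
6&\Co_0&\TD\\ \hline
\end{array}
\]
Conversely, any commutative vectors that yield both designs are at least four in number and have $H=\TD$.
If $G$ is transitive on the $98280$ lines, then $G$ is one of the three groups in the table, and the number of vectors is at least the corresponding $n$.
\end{theorem}

\begin{proof}
Write $X_m=[r_m]$, and write $G_n,H_n$ for the groups defined by the first $n$ rows.
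Then
\[
X_m=[\lambda_m,1,1]\ \ (m=1,2,5,6),\qquad X_3=[\lambda_3,1,-1],\qquad X_4=[1,\lambda_4,1].
\]
These points lie in $\cD$, so $H_n\le\TD$ by Lemma~\ref{design} and Theorem~\ref{cohen}.
By Lemma~\ref{leech}, the $r_m$ are short vectors of $\Lambda$ and $G_n\le\Co_0$.
Once the groups are identified, the claim about orbits follows from Theorem~\ref{cohen} and (F3).

\emph{Step 1: $H_4$ and $\pm G_4/\{\pm1\}$ are perfect.}
Let $p_1=[1,0,0]$, $p_2=[0,1,1]$ and $p_3=[0,1,-1]$.
For $a\neq b$, both $\lambda_a\bar\lambda_b$ and $\lambda_a-\lambda_b$ are imaginary of norm $4$.
This gives
\begin{gather*}
\langle X_1,X_2\rangle=\langle X_3,p_3\rangle=\langle X_4,p_3\rangle=\langle X_3,X_4\rangle=\tfrac12,\\
\langle X_1,X_3\rangle=\langle X_2,X_3\rangle=\langle X_1,X_4\rangle=\langle X_4,p_1\rangle=\langle X_4,p_2\rangle=\tfrac14.
\end{gather*}
Let $\tau_X$ stand for $\sigma_X$, or for $\rho_X$ modulo sign.
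In either case Lemma~\ref{relations} gives
\[
\tau_{p_3}=(\tau_{X_1}\tau_{X_2})^2,\qquad\tau_{p_2}=(\tau_{p_3}\tau_{X_3})^2,\qquad\tau_{p_1}=\tau_{p_2}\tau_{p_3}.
\]
So all three $\tau_{p_i}$ lie in the derived subgroup.
By Lemma~\ref{relations}(c), all four generators are conjugate to $\tau_{p_1}$.

\emph{Step 2: $H_n=\TD$.}
The only points fixed by all three $\sigma_{p_i}$ are $p_1,p_2,p_3$, and $\sigma_{X_4}$ moves each of them.
Thus $H_4$ fixes no point.
The point $Z=[\lambda_4,1,1]$ is orthogonal to $X_4$ and $p_3$, so $\sigma_Z\in H_4$ by Lemma~\ref{relations}(b).
The four points $p_1,X_1,X_2,Z$ are orthogonal to $p_3$ and have mutual inner product $\frac12$.
Their reflections, the products of these with $\sigma_{p_3}$, and $\sigma_{p_3}$ itself are therefore nine distinct involutions commuting with $\sigma_{p_3}$.
As $H_4$ is perfect, (F4) shows that it lies in no maximal subgroup of $\TD$.

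\emph{Step 3: $G_n$ spans $\Mat_3(\mathcal C_n)$, where $\mathcal C_n$ is generated by $R_{s_1},\dots,R_{s_n}$.}
Make the real orthogonal change of coordinates that takes $p_1,p_2,p_3$ to the coordinate axes.
The algebra spanned by $G_n$ lies in $\Mat_3(\mathcal C_n)$, and by Step~1 it contains the three diagonal idempotents.
The points become
\[
[\lambda_m,\sqrt2,0]\ \ (m\ne3,4),\qquad[\lambda_3,0,\sqrt2],\qquad[\sqrt2,-s_4,-s_4-2].
\]
So the $(1,2)$ block of the algebra contains $R_{s_m}$ for $m\le n$, $m\neq3$.
The $(1,3)$ block contains $R_{s_3}$ and $R_y$, where $y=s_4+2$.
The transposed blocks contain the multiplications by the conjugates.
All these operators are invertible, so it suffices to show that the $(1,1)$ block $\mathcal B$ equals $\mathcal C_n$.

Now $\mathcal B$ contains $A=R_{s_3}R_{\bar y}$, and all $R_{s_m}R_{\bar s_l}$ with $l,m\le n$ and $l,m\ne3$.
By~\eqref{cliff}, the operator $B=R_{s_1}R_{\bar s_2}$ anticommutes with $R_{s_3}R_{\bar z}$ for $z$ in the span of $s_1,s_2$, and commutes with it for $z$ orthogonal to that span.
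By~\eqref{frame}, the projection of $y$ on the span is $-\frac12(s_1+s_2)$.
Hence
\[
B^{-1}AB-A=R_{s_3}R_{\bar s_1+\bar s_2}\in\mathcal B.
\]
Multiplying by $R_{s_1+s_2}R_{\bar s_4}$ shows that $R_{s_3}R_{\bar s_4}\in\mathcal B$, and subtracting this from $A$ shows that $R_{s_3}\in\mathcal B$.
It follows that $R_{s_4}$, and then every $R_{s_m}$ with $m\le n$, lies in $\mathcal B$.

The imaginary parts of $s_1,\dots,s_6$ are independent.
So $G_4,G_5,G_6$ span $\Mat_6(\mathbb H)$, $\Mat_{12}(\mathbb C)$ and $\Mat_{24}(\RR)$ respectively.

\emph{Step 4: $7$ divides $|G_4|$.}
The points $p_3,X_3,X_4$ are represented by the quaternion vectors $v_1=(0,1,-1)$, $v_2=(\lambda_3,1,-1)$ and $v_3=(1,\lambda_4,1)$.
Their normalized triple product is
\[
T=\frac{(v_1v_2^\dagger)(v_2v_3^\dagger)(v_3v_1^\dagger)}{N(v_1)N(v_2)N(v_3)}=\frac{(\lambda_3-\lambda_4-2)(\lambda_4-1)}{16}.
\]
It has real part $\frac5{16}$ and norm $\frac18$, so $T=(5+\sqrt{-7})/16$.
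Rescale the vectors so that two of the three Hermitian products are real.
The Gram matrix is then complex, so the three matrices $W_i=I-2[v_i]$ are simultaneously conjugate to complex reflections.
Their product has trace $3-6+4\cdot\frac32-8T$.
Thus $-W_1W_2W_3\in SU(3)$ has trace $(-1+\sqrt{-7})/2=\zeta+\zeta^2+\zeta^4$ for a primitive seventh root of unity $\zeta$.
In $SU(3)$ the trace determines the eigenvalues, so this element has order $7$.
By Lemma~\ref{relations} and Step~1, $\pm G_4$ contains an element of order $7$.

\emph{Step 5: identification of $G_n$.}
By Lemma~\ref{leech}(c) and (F1), $G_4$ lies in the centralizer $6\cdot\Suz$ of $\omega$.
By Step~3 it is a proper subgroup with commuting algebra $\mathbb H$, so it is irreducible on $\mathbb C^{12}$ for the complex structure given by $\omega$.
Let $K$ be its image in $\Suz$.
Then $K$ is a proper perfect subgroup of order divisible by $7$, and it contains an element of order $4$, the image of $\rho_{X_1}\rho_{X_2}$.

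The centralizer of $K$ in $\Suz$ is trivial.
For if the image of $g\in6\cdot\Suz$ centralizes $K$, then $k\mapsto[g,k]$ is a homomorphism from the perfect group $\pm G_4/\{\pm1\}$ to the centre.
It is trivial, so $g$ is a scalar by Schur's lemma.

Now go through (F2).
The group $K$ cannot lie in $3\cdot\PSU_4(3).2$, $(A_4\times\PSL_3(4)){:}2$ or $3\cdot\PSL_3(4){:}2$, since perfect subgroups of these have nontrivial centralizers.
Being perfect and irreducible of degree $12$, it cannot lie in $\HJ{:}2$, $A_7$ or $\PSU_3(3){:}2$.
It cannot lie in $\PSL_2(13)$, which has no element of order $4$.
Hence $K=G_2(4)$.
Lemma~\ref{three} now applies to $G_4$, $G_5$ and $G_6$, and Step~3 and (F3) identify them as in the table.

\emph{Step 6: the converse.}
Suppose that $n$ commutative vectors yield both designs.
Then $H$ is generated by reflections in points of the design and contains all $819$ of them, so $H=\TD$.

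If $n\le3$, an element of $F_4$ makes the first two points real, and the entries of the third lie in a quaternion subalgebra.
The orbit then lies in $\Herm(3,\mathbb H)$, which is impossible for a $2$-design.

The group $G$ preserves the lines of a Leech lattice, hence the lattice, and is generated by involutions of trace $8$.
If it is transitive on the lines, then $98280=2^3\cdot3^3\cdot5\cdot7\cdot13$ divides $|G|$, and Lemma~\ref{three} applies.
Finally, the coordinates of the $m$-th vector lie in $\RR+\RR u_m$ for some imaginary $u_m$.
So $G$ lies in the algebra of $3\times3$ matrices over the algebra generated by $R_{u_1},\dots,R_{u_n}$, which has dimension at most $9\cdot2^n$.
Comparison with (F3) gives $n\ge4,5,6$ in the three cases.
\end{proof}

\begin{remark}
Wilson used the reflection in $(s,1,1)$ as one of his generators of $\Co_0$~\cite{Wil11}, and Nasmith works with zeros of $x^2+x+2$ taken modulo $2$ in~\cite{Nas2}.
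The choice $s_a=si_a$ meets two demands at once.
The congruence $s_t=s-2e_t$ keeps $G$ inside one copy of $\Co_0$, and the relation $\bar s_as_b\in2Q$ keeps $H$ inside one copy of $\TD$.
\end{remark}

\section{Leech Lattice Vectors and the Octonion Projective Plane}

This section uses the same coordinates to map one design onto the other.
Wilson~\cite{Wil09} and Dixon~\cite{Dix} divide the short vectors into $3(1+16+256)$ sets of $240$, given by nested products such as $((\lambda s)j,\lambda k,(\lambda j)k)$ with $\lambda$ running over a root system.
Here each set consists of the scalar multiples of one associative vector, and the resulting points of $\OP$ form the tight $5$-design.

\begin{definition}
Let $U$ be the set of $240$ elements of norm $1$ in $\frac12M'$.
Let $\cV$ consist of the following $1+16+256$ vectors and their cyclic shifts, where $t\in\mathbb F_7$, $a\ne b$ lie in $\PL(7)$, and $\varepsilon,\delta=\pm1$:
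\begin{gather*}
(2s,0,0),\\
(0,\ s-s_0,\ \delta(s-s_0)),\qquad(0,\ s+s_t,\ \delta(s-s_t)),\\
(2\varepsilon,\ s_a,\ \delta s_a),\qquad(\varepsilon(2+s_a+s_b),\ s_a,\ \delta s_b).
\end{gather*}
\end{definition}

\begin{theorem}\label{hoggar}
The sets $U$ and $\cV$ have the following properties.
\begin{enumerate}[(a)]
\item Every $v\in\cV$ is associative, and $v\mapsto[v]$ is a bijection from $\cV$ onto the tight $5$-design $\cD$.
\item The map $(\mu,v)\mapsto\mu v$ is a bijection from $U\times\cV$ onto the short vectors of $\Lambda$.
\item We have $U=e\,\mathsf O^\times$, where $\mathsf O$ is a ring of octonion integers isometric to $E_8/\sqrt2$ and $e=\frac12(i_0+i_3+i_5+i_6)$.
\end{enumerate}
In particular, $\RR\mu v\mapsto[v]$ is a $120$-to-one map from the tight $5$-design in $\mathbb{RP}^{23}$ onto the tight $5$-design in $\OP$.
\end{theorem}

\begin{proof}
(a) Each vector involves at most two of the $s_a$, so it is associative.
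The first four types give the points $[1,0,0]$, $[0,1,\delta]$, $[0,1,-\delta i_t]$ and $[\varepsilon\bar s_a,1,\delta]$.

For the last type, put $j=\frac12\bar s_as_b$, an imaginary element of $Q$.
Taking real parts in $s_b=s_aj$ gives $(s_a,j)=\frac12$.
The point is $[\bar f,1,\delta j]$, where
\[
f=\tfrac{\varepsilon}{2}(2+\bar s_a+\bar s_b)s_a=\varepsilon(s_a+1-j)=\varepsilon\,js_aj.
\]
For each $a$, every imaginary pair $\pm j$ in $Q$ comes from exactly one $b$.
As $\varepsilon s_a$ runs through $\cF_1$, the element $f$ runs through $\cF_j$ by~\eqref{syn}.
So each point of $\cD$ occurs exactly once.

(b) Every $v\in\cV$ has $N(v)=8$, by~\eqref{frame}.
Let $\mu\in U$.
By Lemma~\ref{leech}(a), the elements $2\mu$ and $\mu s_a$ all lie in one class of $L/M$, and $2\mu\in M'$.
It follows that the three coordinates of $\mu v$ lie in $L$ and are congruent modulo $M$.
Modulo $2L$, their sum is $0$ for the first three types and $2\mu$ for the last two.
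So $\mu v$ is a short vector of $\Lambda$.

There are $240\cdot819=196560$ pairs $(\mu,v)$, so it remains to recover the pair from $x=\mu v$.
Either of $\mu$ and $v$ determines the other.
The norms of the coordinates of $x$ determine the cyclic shift and the line of the display in which $v$ appears.
The first line contains only one vector.

In the second line, \eqref{cliff} gives $(x_2s^{-1})z=x_3$, where $z=\delta s$ for the first type and $z=-\delta s_t$ for the second.
So $x$ determines $z$, and hence $v$.

In the third line, the inner products of the coordinates of $x$ are those of $v$.
If $(x_2,x_3)\neq0$, then $v$ is of the first type, $(x_1,x_2)=-\varepsilon$ and $2\mu=\varepsilon x_1$.
Otherwise $(x_1,x_2)=\varepsilon$, $(x_1,x_3)=\varepsilon\delta$ and $2\mu=\varepsilon x_1-x_2-\delta x_3$.
In both cases $x$ determines $\mu$.

(c) Let $C$ be the lattice spanned by all $\frac12(s_a\pm s_b)$ and by $1+\frac12s=\frac14(s-\sum_ts_t)$.
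In the orthogonal basis $\frac12s_a$ these are the usual generators of $E_8$, so $C$ is isometric to $E_8/\sqrt2$.
So are $\frac12M$ and $\frac12M'$.
Lemma~\ref{leech}(a) gives $(\frac12M')C\subset\frac12M$.
The element $e=e_0$ lies in $C$, and it lies in $\frac12M'$ because $es=-1-i_0\in L$.

Put $\mathsf O=\bar e(\frac12M')$, $\mathsf O'=C\bar e$ and $\mathsf O''=\bar e(\frac12M)\bar e$.
The Moufang law gives $\mathsf O\mathsf O'\subset\mathsf O''$.
Both $\mathsf O$ and $\mathsf O'$ contain $1$, so both lie in $\mathsf O''$.
The three lattices have the same covolume and therefore coincide.
Thus $\mathsf O$ is closed under multiplication, and $U=e\,\mathsf O^\times$.
\end{proof}

\begin{remark}
The map of Theorem~\ref{hoggar} sends each generator $\RR r_m$ of Theorem~\ref{main} to $[r_m]$.
For example, $r_1=\frac12\lambda_1^2\,(2,s_1,s_1)$.
Also, by the Moufang law, the short vectors of the isometric lattice $\bar e\Lambda\bar e$ are exactly the multiples $\alpha(v\bar e)$ by the integer units $\alpha\in\mathsf O^\times$ themselves.
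The points of $\cD$ must still be computed from $v$, since $v\bar e$ need not be associative.
\end{remark}

Over $\RR$, $\mathbb C$ and $\mathbb H$, the subspaces spanned by the fibres of the Hopf map reproduce the inner products of the projective space.
The subspaces $\OO v$ cannot do this, and neither can any other choice.

\begin{proposition}
There are no orthogonal projections $P_X$ of $\RR^{24}$, indexed by $X\in\cD$, with $\Tr(P_XP_Y)=8\langle X,Y\rangle$ for all $X,Y\in\cD$.
\end{proposition}

\begin{proof}
Since $\cD$ spans $\Herm(3,\OO)$, such a family would extend to a linear map $P$ into the real symmetric matrices, satisfying the same trace identity.
The function $\Tr\big((P(X)^2-P(X))^2\big)$ is a nonnegative polynomial of degree $4$ vanishing on the $5$-design $\cD$.
It therefore vanishes on $\OP$.
So $P$ sends all points to projections, and by the trace identity it sends orthogonal points to projections with product zero.
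The spectral theorem now gives $P(Z^2)=P(Z)^2$ for all $Z\in\Herm(3,\OO)$.
Thus $P$ embeds $\Herm(3,\OO)$ in a special Jordan algebra, contrary to Albert's theorem~\cite{Alb}.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} shows that the common construction reaches the full symmetry group of the Leech lattice while still producing the generalized hexagon.
The least numbers of vectors for $2\cdot G_2(4)$, $6\cdot\Suz$ and $\Co_0$ are $4$, $5$ and $6$, the numbers of generators of the Clifford algebras $\Mat_2(\mathbb H)$, $\Mat_4(\mathbb C)$ and $\Mat_8(\RR)$.
Theorem~\ref{hoggar} turns the equation $98280=120\cdot819$ noticed by Hoggar into a factorization of each short vector as a scalar times a representative of a point of the hexagon.

Two questions are not settled here.
We have not excluded lists of vectors for which the $98280$ lines form a union of several $G$-orbits; for these we prove only that $n\ge4$ and $H=\TD$.
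We also do not know whether some other choice of associative representatives allows the coset $e\,\mathsf O^\times$ to be replaced by $\mathsf O^\times$ itself.

\end{document}
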